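\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{\bfseries Theorem}
\newtheorem{lem}[thm]{\bfseries Lemma}
\newtheorem{cor}[thm]{\bfseries Corollary}
\newtheorem{conj}[thm]{\bfseries Conjecture}
\newtheorem{prob}[thm]{\bfseries Problem}

\def\HH{{\mathcal H}}
\def\GG{{\mathcal G}}
\def\FF{{\mathcal F}}
\def\EE{{\mathcal E}}
\def\Ex{{\mathbb E}}
\def\Pb{{\mathbb P}}

\title{Kahn's colouring conjecture for triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small{\em Abstract:}\enskip
Let $\HH$ be a hypergraph of maximum degree $\Delta$ whose edges have at most
$k$ vertices. Kahn conjectured in 1996 that, for fixed $k$ and
$\Delta\to\infty$, the list chromatic index of $\HH$ is asymptotic to its
fractional chromatic index. He proved this for multigraphs, and for
hypergraphs in which any two vertices lie in $o(\Delta)$ edges.}

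{\small
We prove the conjecture for all triple systems, that is, $3$-uniform
hypergraphs without repeated edges. More generally, we prove it for every $k$
when any three vertices lie in $o(\Delta)$ edges, and we obtain an asymptotic
formula of Goldberg--Seymour type. By a different argument we also prove the
conjecture, with no condition on pairs or triples, when all multiplicities are
large compared with $\log\Delta$.}

\section{The fractional chromatic index}\label{intro}

Let $\HH$ be a finite hypergraph with vertex set $V$. Its edges are nonempty
and may be repeated, and they are always counted with multiplicity. We call
$\HH$ {\em $k$-bounded} if no edge has more than $k$ vertices. A {\em triple
system} is a $3$-uniform hypergraph without repeated edges. Write
$\Delta_j(\HH)$ for the largest number of edges containing a given set of $j$
vertices, and put $\Delta=\Delta_1$.

An edge colouring is {\em proper} if each colour class is a {\em matching},
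a family of pairwise disjoint edges. The {\em chromatic index} $\chi'(\HH)$
is the least number of colours in such a colouring. The {\em list chromatic
index} $\chi'_\ell(\HH)$ is the least $\ell$ such that, whenever each edge $e$
is given a list $L(e)$ of $\ell$ colours, a proper colouring can be chosen from
the lists. The {\em fractional chromatic index} $\chi'_f(\HH)$ is the least
real $D$ for which some random matching contains each edge with probability
$1/D$.

Besides the degrees, there is a parity obstruction to colouring. For
$U\subseteq V$, the sum of $\lfloor |e\cap U|/2\rfloor$ over the edges $e$ of a
matching is at most $\lfloor |U|/2\rfloor$. Put
\begin{equation}\label{eq:Gamma}
 \Gamma(\HH)=\max_{U\subseteq V,\ |U|\geq 2}\
 \frac{1}{\lfloor |U|/2\rfloor}\sum_{e\in\HH}
 \left\lfloor \frac{|e\cap U|}{2}\right\rfloor ,
\end{equation}
with $\Gamma(\HH)=0$ if $|V|<2$. Taking expectations, we get
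\begin{equation}\label{eq:chain}
 \max\{\Delta(\HH),\Gamma(\HH)\}\leq\chi'_f(\HH)\leq\chi'(\HH)
 \leq\chi'_\ell(\HH).
\end{equation}
In the other direction, greedy colouring gives
$\chi'_\ell(\HH)\leq k\Delta(\HH)$ for $k$-bounded $\HH$.

\section{Matchings and colourings}\label{S2}

Fix $k$ and let $\Delta\to\infty$. Pippenger and Spencer~\cite{PS} showed that
$\chi'\sim\Delta$ if $\Delta_2=o(\Delta)$, and Kahn~\cite{KahnList} extended
this to $\chi'_\ell$. For hypergraphs with large codegrees he proposed the
following.

\begin{conj}[Kahn~\cite{KahnList}]\label{conj}
For every $k$ and $\varepsilon>0$ there is a $K_0$ such that every $k$-bounded
hypergraph satisfies
$\chi'_\ell(\HH)\leq\max\{(1+\varepsilon)\chi'_f(\HH),K_0\}$.
\end{conj}

Kahn settled the case $k=2$, first for $\chi'$ in~\cite{KahnMulti} and then
for $\chi'_\ell$ in~\cite{KahnListMulti}. Here Edmonds' theorem~\cite{Edm}
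gives $\chi'_f=\max\{\Delta,\Gamma\}$. The Goldberg--Seymour conjecture,
proved by Chen, Jing and Zang~\cite{CJZ}, determines $\chi'$ for multigraphs
up to an error of one. For $k\geq3$ the survey~\cite{Survey} lists
Conjecture~\ref{conj} as open even for the ordinary chromatic index.

There are also bounds in terms of $\Delta$ alone. Alon and Kim~\cite{AK}
conjectured that $\chi'\leq(t-1+1/t+o(1))\Delta$ if any two edges share at
most $t$ vertices. Frederickson, Hao and Kelly~\cite{FHK} obtained
$\chi'\leq2.3581\Delta$ for triple systems of large degree. Very recently
Qiao, Lu and Song~\cite{QLS} announced a proof of the Alon--Kim conjecture,
which gives $(3/2+o(1))\Delta$ in this case. The constant $3/2$ is best
possible, but for a given triple system this bound may exceed the truth by a
factor of $3/2$.

The closest earlier result to ours concerns covers. Kahn and Kayll~\cite{KK}
gave a sufficient condition for a fractional edge cover, with small weight on
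every triple of vertices, to be rounded to an integral cover of asymptotically
the same size. They treated the pairs of large weight by means of hard-core
random matchings, and we borrow this idea.

\section{Colouring triple systems}\label{S3}

Our main result says that, when the degrees of triples are small, the two
obstructions in \eqref{eq:chain} are asymptotically the only ones.

\begin{thm}\label{th:main}
For every $k$ and $\varepsilon>0$ there is a $\delta>0$ with the following
property. If $D\geq1/\delta$ and $\HH$ is a $k$-bounded hypergraph with
\[
 \max\{\Delta(\HH),\Gamma(\HH)\}\leq D
 \qquad\text{and}\qquad \Delta_3(\HH)\leq\delta D,
\]
then $\chi'_\ell(\HH)\leq(1+\varepsilon)D$.
\end{thm}

A triple system has $\Delta_3\leq1$. So we may take
$D=\max\{\Delta,\Gamma\}$, using the greedy bound if $D<1/\delta$.

\begin{cor}\label{cor:triple}
Conjecture~\ref{conj} holds for triple systems. As $\Delta(\HH)\to\infty$,
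they satisfy
\[
 \chi'_\ell(\HH)\sim\chi'(\HH)\sim\chi'_f(\HH)
 \sim\max\{\Delta(\HH),\Gamma(\HH)\}.
\]
\end{cor}

The hypothesis $\Delta_3=o(\Delta)$ covers both of the classes treated by
Kahn, since $\Delta_3\leq\Delta_2$ and multigraphs have $\Delta_3=0$.
Also, the sum in \eqref{eq:Gamma} is at most $\Delta|U|/2$, so
$\Gamma\leq3\Delta/2$. Hence Theorem~\ref{th:main} contains the list version
of the case $t=2$ of the Alon--Kim conjecture.

The proof follows the plan by which Bollob\'as, F\"uredi, Kantor, Katona and
Leader~\cite{BFKKL} found the asymptotic size of codes of pairs of disjoint
sets. They replace each object by a bounded set of patterns, in such a way that
two objects conflict exactly when they share a pattern. A code is then a
matching in an irregular auxiliary hypergraph, and it is enough to exhibit a
fractional matching with small codegrees. In our problem the obvious patterns
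are the pairs (vertex, colour), but these have large codegrees. We therefore
cut each edge into {\em blocks} of one or two vertices, let each colour choose
a random partition of $V$ into blocks, and use the pairs (block, colour) as
patterns. The tools are collected in Sections~\ref{S4} and~\ref{S5}, and the
proof is given in Sections~\ref{S6} and~\ref{S7}.

In Section~\ref{S8} we treat hypergraphs of the opposite kind, in which every
edge is repeated many times.

\begin{thm}\label{th:mult}
Let $0<\varepsilon\leq1$, and let $\HH$ be a $k$-bounded hypergraph in which
every edge has multiplicity at least $16k\varepsilon^{-2}\ln\Delta(\HH)$. Then
$\chi'_\ell(\HH)\leq\lceil(1+\varepsilon)\chi'_f(\HH)\rceil$.
\end{thm}

With the logarithm of the number of edges in place of $\ln\Delta$, this would
follow by sampling matchings from an optimal fractional colouring. The point
is that the size of $\HH$ plays no role, although such a random matching may
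have correlations at all distances.

We stress that Conjecture~\ref{conj} is proved here only under the hypothesis
of Theorem~\ref{th:main} or that of Theorem~\ref{th:mult}. We make no claim
about other hypergraphs.

\section{Covering one side completely}\label{S4}

For nonnegative weights $t$ on the edges of a hypergraph, let $\bar t(x)$ be
the total weight of the edges containing $x$, and $\bar t(x,y)$ that of the
edges containing both $x$ and $y$. The rounding theorem of Kahn~\cite{KahnLP}
used in~\cite{BFKKL} loses a small proportion of the weight. We need a version
in which a prescribed set of vertices is covered without exception.

Call a hypergraph on a disjoint union $A\cup B$ {\em bipartite} if each edge
has exactly one vertex in $A$ and at least one in $B$. The following is a
special case of the bipartite matching theorem of Delcourt and Postle, with no
forbidden submatchings.

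\begin{thm}[\cite{DP}]\label{th:DP}
Let $r\geq2$ and $\gamma>0$, and let $N$ be sufficiently large. Suppose that
in an $r$-bounded bipartite hypergraph all degrees in $A$ are at least
$(1+\gamma)N$, all degrees in $B$ are at most $N$, and $\Delta_2\leq\sqrt N$.
Then some matching covers $A$.
\end{thm}

\begin{lem}\label{le:round}
For every $r\geq2$ and $\gamma>0$ there is a $\sigma>0$ such that the
following holds. Suppose that an $r$-bounded bipartite hypergraph has edge
weights $t\geq0$ with $\bar t(x)\geq1+\gamma$ for $x\in A$,
$\bar t(x)\leq1$ for $x\in B$, and $\bar t(x,y)\leq\sigma$ for all $x\neq y$.
Then some matching covers $A$.
\end{lem}

\begin{proof}
Take $N$ large and $\sigma=1/N$. The numbers $Nt(g)$, one for each edge $g$,
lie in $[0,1]$. Each occurs in at most $r+\binom r2\leq r^2$ of the sums
$N\bar t(x)$ and $N\bar t(x,y)$. By the Beck--Fiala theorem~\cite{BF} they can
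be rounded to $0$ or $1$ so that each of these sums changes by at most $r^2$.
The edges rounded to $1$ give degrees at least $(1+\gamma)N-r^2$ in $A$,
degrees at most $N+r^2$ in $B$, and codegrees at most $1+r^2$. Apply
Theorem~\ref{th:DP} with $N+r^2$ and $\gamma/2$.
\end{proof}

\section{Hard-core matchings}\label{S5}

Let $G$ be a simple graph on $V$, and let $MP(G)$ be the convex hull of the
indicator vectors of its matchings. By Edmonds' theorem~\cite{Edm}, a
nonnegative vector $(x_b)_{b\in E(G)}$ lies in $MP(G)$ if and only if
\begin{equation}\label{eq:Edm}
 \sum_{b\ni v}x_b\leq1\quad(v\in V)\qquad\text{and}\qquad
 \sum_{b\subseteq U}x_b\leq\lfloor|U|/2\rfloor\quad(U\subseteq V).
\end{equation}
Given {\em activities} $\lambda_b>0$, the {\em hard-core distribution} $\mu_G$
chooses a matching $M$ with probability proportional to
$\prod_{b\in M}\lambda_b$. In the next statement, the existence of the
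activities is due to Lee and to Rabinovich, Sinclair and Wigderson, and the
bound is due to Kahn and Kayll.

\begin{thm}[see \cite{KK,KahnMulti}]\label{th:hc}
For every $0<\gamma<1$ there is a $\Lambda$ such that the following holds for
every graph $G$. If $p\in(1-\gamma)MP(G)$ has positive coordinates, then there
are activities for which $\mu_G(b\in M)=p_b$ for every edge $b$, and
\begin{equation}\label{eq:Lambda}
 \sum_{b\ni v}\lambda_b\leq\Lambda\qquad\text{for every }v\in V.
\end{equation}
\end{thm}

Fix activities satisfying \eqref{eq:Lambda}. Subgraphs of $G$ keep the vertex
set $V$ and the same activities, and $G-S$ is obtained by deleting the edges
that meet $S$. A set of vertices is {\em exposed} if no edge of $M$ meets it.

A {\em block} is an edge of $G$ or a one-element subset of $V$. For the latter
we put $\lambda_b=1$. An edge of $G$ is {\em open} if it belongs to $M$, and a
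singleton is {\em open} if it is exposed. Thus the open blocks partition $V$.
The following facts hold for every subgraph $G'$ of $G$.

\begin{itemize}
\item[(a)] Let $\FF$ be a family of pairwise disjoint blocks of $G'$, with
union $S$. The probability that they are all open is
$\mu_{G'}(S\text{ exposed})\prod_{b\in\FF}\lambda_b$. Given this event, the
rest of $M$ has distribution $\mu_{G'-S}$.
\item[(b)] $\mu_{G'}(S\text{ exposed})\geq(1+\Lambda)^{-|S|}$ for every
$S\subseteq V$.
\end{itemize}
Fact (a) is immediate from the definition. It shows that a vertex $v$ is
covered with probability at most $\Lambda\,\mu_{G'}(v\text{ exposed})$. This
gives (b) for $|S|=1$, and the general case follows by conditioning on one
vertex at a time.

The next lemma is the disagreement path argument of van den Berg~\cite{vdB}.
Put $\zeta=\Lambda/(1+\Lambda)$.

\begin{lem}\label{le:path}
Let $G_1,G_2$ be subgraphs of $G$, and let $T\subseteq V$ meet every edge that
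belongs to exactly one of them. Let $M_1,M_2$ be independent, with
distributions $\mu_{G_1},\mu_{G_2}$. For $W\subseteq V$, let $C(W)$ be the set
of vertices in those components of $(V,M_1\cup M_2)$ that meet $W$.

{\rm(i)} If a property $\EE$ of matchings depends only on the edges meeting
$W$, then
\[
 |\mu_{G_1}(\EE)-\mu_{G_2}(\EE)|\leq\Pb(C(W)\cap T\neq\emptyset).
\]

{\rm(ii)} The expected number of $j$-edge paths in $M_1\cup M_2$ starting at a
given vertex is at most $2\zeta^j$. In particular,
$\Ex|C(W)|\leq(1+2\Lambda)|W|$.
\end{lem}

\begin{proof}
(i) On the event $C(W)\cap T=\emptyset$, exchange $M_1$ and $M_2$ inside
$C(W)$. The edges involved belong to both graphs, and $M_1\cup M_2$ does not
change. So this is a probability-preserving involution of the event. It
interchanges the statements that $M_1$ has $\EE$ and that $M_2$ has $\EE$.

(ii) The edges of such a path alternate between the two matchings, and there
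are two choices for the matching that comes first. Fix this choice, and
condition on the presence of a given alternating path with $j\geq0$ edges,
ending at $u$. Suppose that the next edge has to come from $M_i$. The edges
prescribed for $M_i$ do not cover $u$. By (a), (b) and independence, $M_i$
covers $u$ with conditional probability at most $\zeta$, and then there is at
most one extension. The bound follows by induction on $j$. Finally,
$\sum_{j\geq1}\zeta^j=\Lambda$.
\end{proof}

\section{Cutting the edges into blocks}\label{S6}

We begin the proof of Theorem~\ref{th:main}. Assume that $k\geq3$ and
$\varepsilon\leq1$, and put $\gamma=\varepsilon/20$. Take $\Lambda$ from
Theorem~\ref{th:hc}, and $\sigma$ from Lemma~\ref{le:round} with $r=k+1$.
Choose $0<\theta<\min\{1,\sigma^2\}$ sufficiently small in terms of $k$ and
$\gamma$, and put
\[
 K=(1+\Lambda)^k,\qquad
 \rho=\frac1K\left(\frac{\gamma\theta}{2k}\right)^k.
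\]
Finally choose $\delta\leq\theta\rho$ so small that $D\geq1/\delta$ is large
in terms of all the other constants. The constants implicit in $O(\cdot)$
depend only on $k$ and $\gamma$, and not on $\theta$.

Call a pair of vertices {\em heavy} if it lies in at least $\theta D$ edges of
$\HH$. Let $G$ be the graph of heavy pairs. Its degrees are at most
$k/\theta$. In each edge $e\in\HH$ fix a maximal family of disjoint heavy
pairs, and complete it with singletons to a partition $\pi(e)$ of $e$ into
blocks. By maximality,
\begin{equation}\label{eq:light}
 \text{two singletons of the same $\pi(e)$ never form a heavy pair.}
\end{equation}
For a block $b$ let $\HH_b=\{e\in\HH:b\in\pi(e)\}$ and $d(b)=|\HH_b|$.

The vector $(d(b)/D)_{b\in E(G)}$ satisfies \eqref{eq:Edm}, because
$\Delta(\HH)\leq D$ and $\Gamma(\HH)\leq D$. The constant vector $\theta/(2k)$
also lies in $MP(G)$, because $G$ has a proper edge colouring with at most
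$2k/\theta$ colours. Hence
\[
 p_b=(1-2\gamma)\frac{d(b)}D+\frac{\gamma\theta}{2k}\qquad(b\in E(G))
\]
defines a point of $(1-\gamma)MP(G)$. Take the activities given by
Theorem~\ref{th:hc}, and let $M$ have distribution $\mu_G$.

For a singleton $b=\{v\}$, too, let $p_b$ be the probability that $b$ is open.
Then $p_b\geq1/K$ by (b). Summing over the heavy pairs at $v$ gives
$p_b\geq1-(1-2\gamma)(1-d(b)/D)-\gamma/2\geq(1-2\gamma)d(b)/D$. Thus every
block satisfies
\begin{equation}\label{eq:mb}
 m_b:=\frac{d(b)}{p_bD}\leq\frac1{1-2\gamma}\leq1+3\gamma.
\end{equation}

We shall also need that, for every block $b$ and every vertex $y\notin b$,
\begin{equation}\label{eq:codeg}
 |\{e\in\HH_b:y\in e\}|\leq2K\theta p_bD.
\end{equation}
If $b$ is a pair, the left side is at most $\delta D\leq\theta p_bD$. Let $b$
be a singleton. By \eqref{eq:light}, at most $\theta D$ of the edges in question
have $\{y\}$ as a block. Each of the others contains $b$ and a heavy pair
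through $y$ disjoint from $b$, so there are at most
$(k/\theta)\delta D\leq\theta D$ of them. Since $Kp_b\geq1$, this proves
\eqref{eq:codeg}.

Call an edge $e\in\HH$ {\em open} if all blocks of $\pi(e)$ are open. Let $q_e$
be the probability of this, and put $\lambda(e)=\prod_{b\in\pi(e)}\lambda_b$.
By (a) and (b) we have $\lambda_b\geq p_b$ for every block, and
\begin{equation}\label{eq:qe}
 q_e\geq\lambda(e)/K\geq\rho.
\end{equation}
Let $X_e=1/q_e$ if $e$ is open, and $X_e=0$ otherwise. For distinct blocks
$b,b'$ define the {\em loads}
\[
 Y_b=\frac1D\sum_{e\in\HH_b}X_e,\qquad
 Y_{b,b'}=\frac1D\sum_{e\in\HH_b\cap\HH_{b'}}X_e.
\]
Given that $b$ is open, $Y_b$ has mean $m_b$. We show that conditioning on a
few more blocks hardly changes this. We write $\Ex(\,\cdot\mid\FF)$ for
expectation given that all blocks of $\FF$ are open.

\begin{lem}\label{le:mean}
Let $\FF$ be a family of pairwise disjoint blocks whose union $S$ has at most
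$2k$ vertices, and let $b\in\FF$. Then $\Ex(Y_b\mid\FF)=m_b+O(\theta)$, and
$\Ex(Y_{b,b'}\mid\FF)=O(\theta)$ for every other block $b'\in\FF$.
\end{lem}

\begin{proof}
Call $e\in\HH_b$ {\em near} if it meets $S\setminus b$, and {\em far}
otherwise. We first show that
\begin{equation}\label{eq:near}
 \sum_{e\text{ near}}\Ex(X_e\mid\FF)=O(\theta D).
\end{equation}
Distinct open blocks are disjoint. So we need only consider those $e$ for which
every block of $\pi(e)$ meeting $S$ belongs to $\FF$.

At most $(2k)^3\delta D$ edges have three or more vertices in $S$. As
$X_e\leq1/\rho$, they contribute at most $(2k)^3\theta D$. For any other near
edge under consideration, $e\cap S$ consists of two singletons of $\pi(e)$, one
of which is $b$. By \eqref{eq:light} there are at most $2k\theta D$ such edges.
By (a), each is open with conditional probability
$\lambda(e)\mu_{G-S}(e\setminus S\text{ exposed})\leq\lambda(e)$, so
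$\Ex(X_e\mid\FF)\leq K$ by \eqref{eq:qe}. This proves \eqref{eq:near}. All
edges of $\HH_b\cap\HH_{b'}$ are near, so the second assertion follows.

By \eqref{eq:codeg}, the near edges also contribute only $O(\theta)$ to
$m_b=\sum_{e\in\HH_b}1/(p_bD)$.

Now let $e$ be far. By (a),
\[
 \Ex(X_e\mid\FF)=\frac{\lambda(e)}{\lambda_bq_e}\,
   \mu_{G-S}(e\setminus b\text{ exposed}).
\]
The same formula for the family $\{b\}$ reads
\[
 \frac1{p_b}=\frac{\lambda(e)}{\lambda_bq_e}\,
   \mu_{G-b}(e\setminus b\text{ exposed}).
\]
The common factor is at most $K/\lambda_b\leq K/p_b$. Apply
Lemma~\ref{le:path}(i) with $G_1=G-S$, $G_2=G-b$, $T=S$ and $W=e\setminus b$.
Since $C(W)$ meets $S$ exactly when $C(S)$ meets $W$, we get
\[
 \left|\Ex(X_e\mid\FF)-\frac1{p_b}\right|
 \leq\frac K{p_b}\,\Pb\bigl(C(S)\text{ meets }e\setminus b\bigr).
\]
By \eqref{eq:codeg} and Lemma~\ref{le:path}(ii), the sum of the right side over
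all far edges is at most
\[
 \frac K{p_b}\cdot2K\theta p_bD\cdot\Ex|C(S)|=O(\theta D).
\]
Dividing by $D$ and adding the near edges gives the first assertion.
\end{proof}

Call $f\in\HH$ {\em good} for $M$ if it is open, $Y_b\leq1+4\gamma$ for all
$b\in\pi(f)$, and $Y_{b,b'}\leq\sqrt\theta$ for all distinct $b,b'\in\pi(f)$.

\begin{lem}\label{le:good}
Every edge $f\in\HH$ is good with probability at least $(1-\gamma)q_f$.
\end{lem}

\begin{proof}
Let $b\in\pi(f)$. Lemma~\ref{le:mean} gives
$\Ex(Y_b\mid f\text{ open})=m_b+O(\theta)$. If $e$ and $f$ can be open
together, then the lemma also applies to $\FF=\pi(e)\cup\pi(f)$. Summing over
such $e\in\HH_b$, we obtain
\begin{align*}
 \Ex(Y_b^2\mid f\text{ open})
 &=\frac1D\sum_e\Ex(X_e\mid f\text{ open})\,
      \Ex(Y_b\mid e\text{ and }f\text{ open})\\
 &\leq(m_b+O(\theta))^2.
\end{align*}
As $m_b$ is bounded, $\Ex((Y_b-m_b)^2\mid f\text{ open})=O(\theta)$.

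Condition on $f$ being open. By \eqref{eq:mb} and Chebyshev's inequality,
$Y_b>1+4\gamma$ has probability $O(\theta)$. By Lemma~\ref{le:mean} and
Markov's inequality, $Y_{b,b'}>\sqrt\theta$ has probability $O(\sqrt\theta)$.
There are at most $k^2$ of these events, so their union has probability at most
$\gamma$ if $\theta$ is small enough.
\end{proof}

\section{Selecting a colour for every edge}\label{S7}

Let the lists have size $\ell=\lfloor(1+\varepsilon)D\rfloor$. Put
$Z_f(M)=1/q_f$ if $f$ is good for $M$, and $Z_f(M)=0$ otherwise. Then
$0\leq Z_f\leq1/\rho$, and $\Ex Z_f\geq1-\gamma$ by Lemma~\ref{le:good}.

As in~\cite{KahnMulti,KahnListMulti}, we combine the decay of correlations with
the following form of the local lemma (see~\cite{ES}). Let $A_f$ be finitely
many events. Suppose that for each $f$ there is a set of at most $n$ other
indices such that $\Pb(A_f\mid\bigcap_{g\in J}\overline{A_g})\leq p$ for every
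set $J$ of the remaining indices $g\neq f$, whenever the condition has positive
probability. If $3p(n+1)\leq1$, then with positive probability no $A_f$ occurs.

\begin{lem}\label{le:LLL}
There are matchings $M_c$ of $G$, one for each colour $c$, such that
\begin{equation}\label{eq:all}
 \sum_{c\in L(f)}Z_f(M_c)\geq(1-3\gamma)\ell\qquad\text{for every }f\in\HH.
\end{equation}
\end{lem}

\begin{proof}
Choose the $M_c$ independently from $\mu_G$, and let $A_f$ be the event that
\eqref{eq:all} fails for $f$. Let $W_f$ be the union of the edges of $\HH$ that
meet $f$. Then $|W_f|\leq k^2D$, and $Z_f(M)$ depends only on the edges of $M$
meeting $W_f$. Put $R=\lceil\ln^2D\rceil$, and let $N_f$ be the set of vertices
at distance at most $R$ from $W_f$ in $G$.

Fix $f$, and reveal, for every colour $c$, the edges of $M_c$ that are not
contained in $N_f$. None of them meets $W_f$. Given this information, the
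remaining parts of the $M_c$ are independent. Each has the hard-core
distribution on a subgraph of $G$ that differs from $G$ only in edges meeting
the set $T$ of vertices at distance at least $R$ from $W_f$.

A component meeting both $W_f$ and $T$ contains an $R$-edge path starting in
$W_f$. So, by Lemma~\ref{le:path}, the conditioning changes the probability
that $f$ is good for $M_c$ by at most $2k^2D\zeta^R\leq\gamma\rho$. Hence each
$Z_f(M_c)$ has conditional mean at least $1-2\gamma$. By Hoeffding's
inequality, the conditional probability of $A_f$ is at most
\[
 p=\exp(-2\gamma^2\rho^2\ell).
\]

If $W_g\cap N_f=\emptyset$, then $A_g$ is determined by the revealed edges.
A given vertex lies in $W_g$ for at most $kD^2$ edges $g$. So the number of $g$
with $W_g\cap N_f\neq\emptyset$ is at most
\[
 n=kD^2\cdot k^2D\,(1+k/\theta)^R.
\]
For large $D$ we have $3p(n+1)\leq1$, and the local lemma applies.
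\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix matchings $M_c$ as in Lemma~\ref{le:LLL}. We define a $(k+1)$-bounded
bipartite hypergraph $\GG$. The side $A$ consists of the edges of $\HH$, and
the side $B$ of the pairs $(b,c)$, where $b$ is a block and $c$ is a colour.
Whenever $c\in L(f)$ and $f$ is good for $M_c$, we include in $\GG$ the edge
\[
 \{f\}\cup\{(b,c):b\in\pi(f)\},\qquad\text{with weight}\qquad
 t=\frac{Z_f(M_c)}{(1+4\gamma)D}.
\]

We check the conditions of Lemma~\ref{le:round}. Since
$\ell\geq(1+19\gamma)D$ and $\gamma\leq1/20$, inequality \eqref{eq:all} gives
\[
 \bar t(f)\geq\frac{(1-3\gamma)(1+19\gamma)}{1+4\gamma}\geq1+\gamma.
\]
If $(b,c)$ lies in an edge of $\GG$, then $b$ is a block of an edge that is
good for $M_c$. Therefore $\bar t((b,c))\leq Y_b(M_c)/(1+4\gamma)\leq1$. For the
same reason, $\bar t((b,c),(b',c))\leq\sqrt\theta\leq\sigma$ when $b\neq b'$.
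The vertices $f$ and $(b,c)$ lie in at most one common edge, whose weight is at
most $1/(\rho D)\leq\sigma$. No other pair of vertices lies in an edge.

Thus $\GG$ has a matching covering $A$. It assigns to each $f\in\HH$ a colour
from $L(f)$. Suppose that two edges $e$ and $f$ receive the same colour $c$.
Then $\pi(e)$ and $\pi(f)$ have no common block, and all their blocks are open
for $M_c$. Distinct open blocks are disjoint, so $e\cap f=\emptyset$. The
colouring is therefore proper.
\end{proof}

\section{The case of large multiplicities}\label{S8}

Here we have no decay of correlations at our disposal, and we choose the colour
classes deterministically, one at a time. The fractional colouring enters only
through the following lemma. It turns an inequality between expectations into
payments between intersecting edges.

\begin{lem}\label{le:pay}
Let $\HH_0$ be a hypergraph with a random matching that contains each edge $e$
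with probability $w_e$, and let numbers $s_e\geq0$ be given. Then there are a
matching $M$ and numbers $\varphi(g,e)\geq0$, for $g\in M$ and $e\in\HH_0$,
which vanish when $g\cap e=\emptyset$ and satisfy
\[
 \sum_{g\in M}\varphi(g,e)=w_es_e\quad(e\in\HH_0),\qquad
 \sum_{e\in\HH_0}\varphi(g,e)\leq s_g\quad(g\in M).
\]
\end{lem}

\begin{proof}
We use induction on the number of edges, the empty case being trivial. For a
set $F$ of edges put $s(F)=\sum_{e\in F}s_e$ and $h(F)=\sum_{e\in F}w_es_e$.
Let $N(F)$ be the set of edges meeting a member of $F$, so that
$F\subseteq N(F)$.

The expected value of $s$ on the random matching is $h(\HH_0)$. Hence some
nonempty matching $I$ satisfies $s(I)\geq h(N(I))$. Choose such an $I$ minimal
under inclusion. Let $\emptyset\neq F\subseteq N(I)$ and put $J=I\cap N(F)$.
Then $J\neq\emptyset$, so $s(I\setminus J)\leq h(N(I\setminus J))$ by
minimality; this also holds if $J=I$. Since $F$ is disjoint from
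$N(I\setminus J)$,
\[
 s(J)\geq h(N(I))-h(N(I\setminus J))\geq h(F).
\]
This is the condition in the weighted form of Hall's theorem. So the required
numbers $\varphi(g,e)$ exist for $g\in I$ and $e\in N(I)$. Delete the edges of
$N(I)$, apply the induction hypothesis to the rest, and add $I$ to the matching
obtained.
\end{proof}

We combine this lemma with multiplicative weights. Our potential is the
spectral radius of the weighted hypergraph, and we bound it by distributing
each weight among the vertices of its edge, as Lu and Man~\cite{LM} do.

\begin{proof}[Proof of Theorem~\ref{th:mult}]
Put $D=\chi'_f(\HH)$ and $\Delta=\Delta(\HH)$. We may assume that
$\Delta\geq2$. Suppose that all lists have size at least $(1+\varepsilon)D$.
Adding the same new vertices to all copies of an edge, we may assume that $\HH$
is $k$-uniform. Treating components separately, with the same $D$ and $\Delta$,
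we may also assume that it is connected.

Let $\HH_0$ consist of the distinct edges of $\HH$, and let $m(e)$ be the
multiplicity of $e\in\HH_0$. Then $m(e)\leq\Delta\leq D$, and $\HH_0$ has a
random matching with $w_e=m(e)/D$. Put
\[
 \kappa=\varepsilon/8,\qquad a=2\varepsilon^{-1}\ln\Delta.
\]
By hypothesis, $ka/m(e)\leq\kappa$ for every $e$.

For positive weights $\beta=(\beta_f)_{f\in\HH}$ define
\[
 \Psi(\beta)=\max\Bigl\{k\sum_{f\in\HH}\beta_f\prod_{u\in f}z_u^{1/k}:\
 z_u\geq0,\ \sum_{u\in V}z_u=1\Bigr\}.
\]
Taking $z$ uniform on $f$ shows that $\beta_f\leq\Psi(\beta)$. We start with
all weights equal to $1$. Then $\Psi\leq\Delta$, by the inequality of arithmetic
and geometric means.

For each colour $c$ in turn we choose a matching $M_c$ of $\HH_0$. If $f$ is a
copy of $e$ and $c\in L(f)$, we then multiply $\beta_f$ by
\begin{equation}\label{eq:update}
 \exp\left(a\Bigl(\frac{1-2\kappa}D-\frac{{\bf1}[e\in M_c]}{m(e)}\Bigr)\right).
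\end{equation}
The other weights are unchanged. We claim that $M_c$ can be chosen so that
$\Psi$ does not increase.

Let $z$ attain the maximum for the current weights $\beta$. All its coordinates
are positive. Otherwise, by connectedness, some edge has exactly $j$ zero
coordinates, where $0<j<k$. Mixing $z$ with the uniform vector in a small
proportion $\eta$ then gains at least a constant times $\eta^{j/k}$ on this
edge, and loses at most a constant times $\eta$ elsewhere, a contradiction.
Put $\omega_f=\beta_f\prod_{u\in f}z_u^{1/k}$. Lagrange multipliers give
\begin{equation}\label{eq:eigen}
 \sum_{f\ni u}\omega_f=\Psi(\beta)z_u\qquad(u\in V).
\end{equation}

Define $s_e$ by letting $m(e)s_e$ be the sum of $\omega_f$ over the copies $f$
of $e$ with $c\in L(f)$. Take $M_c$ and $\varphi$ from Lemma~\ref{le:pay}, and
assign each payment $\varphi(g,e)$ to a vertex of $g\cap e$. For $u\in e$ choose
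$\alpha(u,e)\geq0$, with $\sum_{u\in e}\alpha(u,e)=1$, so that $e$ receives
exactly $w_es_e\alpha(u,e)$ at $u$. For $e\in M_c$ choose $\alpha'(u,e)\geq0$,
with $\sum_{u\in e}\alpha'(u,e)=1$, so that $e$ pays at most $s_e\alpha'(u,e)$
at $u$. For $e\notin M_c$ put $\alpha'(u,e)=0$.

If $f$ is a copy of $e$ with $c\in L(f)$, and $u\in f$, let
\[
 P_{u,f}=(1-2\kappa)\frac{ka\,\alpha(u,e)}D,\qquad
 Q_{u,f}=\frac{ka\,\alpha'(u,e)}{m(e)}.
\]
Let both be zero if $c\notin L(f)$. These numbers lie in $[0,\kappa]$. By
\eqref{eq:update}, the new weights are
$\beta'_f=\beta_f\prod_{u\in f}\exp((P_{u,f}-Q_{u,f})/k)$. The amounts paid and
received at a vertex $u$ are equal, so
\[
 \sum_{f\ni u}\omega_fP_{u,f}\leq(1-2\kappa)\sum_{f\ni u}\omega_fQ_{u,f}.
\]
For $P,Q\in[0,\kappa]$ we have
\[
 \exp(P-Q)\leq\exp(P)+\exp(-Q)-1\leq1+(1+\kappa)P-(1-\kappa)Q.
\]
Since $(1+\kappa)(1-2\kappa)\leq1-\kappa$, it follows from \eqref{eq:eigen} that
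\[
 \sum_{f\ni u}\omega_f\exp(P_{u,f}-Q_{u,f})\leq\Psi(\beta)z_u.
\]
Now let $z'$ be any nonnegative vector with sum $1$. By the inequality of
arithmetic and geometric means,
\begin{align*}
 k\sum_f\beta'_f\prod_{u\in f}(z'_u)^{1/k}
 &=\sum_fk\,\omega_f\prod_{u\in f}
     \Bigl(\frac{z'_u}{z_u}\exp(P_{u,f}-Q_{u,f})\Bigr)^{1/k}\\
 &\leq\sum_u\frac{z'_u}{z_u}\sum_{f\ni u}\omega_f\exp(P_{u,f}-Q_{u,f})
 \ \leq\ \Psi(\beta).
\end{align*}
This proves the claim.

After the last colour we therefore have $\beta_f\leq\Delta$ for every $f$. Let
$f$ be a copy of $e$, and let $n_f$ be the number of colours $c\in L(f)$ with
$e\in M_c$. By \eqref{eq:update},
\[
 \frac{n_f}{m(e)}\geq(1-2\kappa)(1+\varepsilon)-\frac{\ln\Delta}a
 =\Bigl(1-\frac\varepsilon4\Bigr)(1+\varepsilon)-\frac\varepsilon2\geq1.
\]
So the $m(e)$ copies of $e$ can greedily be given distinct colours $c$ from
their lists, each with $e\in M_c$. As every $M_c$ is a matching, the resulting
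colouring is proper.
\end{proof}

Theorem~\ref{th:mult} also has a consequence for vertex colouring. Let $G$ be a
graph with maximum degree $k$ and no isolated vertices, and take $b$ copies of
the set of edges at each vertex. This hypergraph has $\Delta=2b$ and
$\chi'_f=b\chi_f(G)$. Hence, if $b\geq16k\varepsilon^{-2}\ln(2b)$, then from any
lists of size at least $(1+\varepsilon)b\chi_f(G)$ one can choose $b$ colours
for each vertex, with disjoint choices at adjacent vertices. Alon, Tuza and
Voigt~\cite{ATV} proved that the fractional choice number equals $\chi_f$. Here
the value of $b$ needed to come within a factor $1+\varepsilon$ is independent
of the order of $G$.

\section{Open problems}

Our proof of Corollary~\ref{cor:triple} gives no useful error term.

\begin{prob}
Is there a $c>0$ such that every triple system satisfies
$\chi'_\ell\leq\max\{\Delta,\Gamma\}+O(\Delta^{1-c})$?
\end{prob}

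\begin{prob}
Does Theorem~\ref{th:mult} remain true if the multiplicities are only required
to exceed a constant depending on $k$ and $\varepsilon$?
\end{prob}

\end{document}
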